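\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sone}{\mathbb{S}^{1}}
\newcommand{\dimT}{\dim_{\operatorname{T}}}

\begin{document}

\title{On chain recurrence for semiflows with one-dimensional attractors: a short proof of Anikushin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.M.~Anikushin recently showed that a semiflow on a compact metric space of dimension at most one with vanishing first \v{C}ech cohomology has no chain recurrent points other than equilibria. We give a short proof of this theorem, including its conclusions on limit sets and cycles. Given a nonequilibrium point, we write down one nowhere vanishing complex function whose argument defines a trapping region with that point on its boundary. The proof uses no inverse limits, flow-boxes or global Lyapunov functions, and rests on two classical facts about mappings into the circle.
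\end{abstract}

\section{Introduction}

The negative criterion of Bendixson \cite{Bendixson1901} excludes periodic orbits of planar flows that contract area. Smith \cite{Smith1986} carried it over to attractors of ODEs with Hausdorff dimension below $2$ and, by means of Pugh's closing lemma, deduced convergence to equilibria from area contraction. His method was developed further by Li and Muldowney \cite{LiMuldowney1995, LiMuldowney1996}. To reach infinite-dimensional systems, Anikushin replaced the closing lemma with the following purely topological statement.

\begin{theorem}[{\cite[Theorem 1.1]{Anikushin2026}}]
\label{TH: Main}
Consider a continuous semiflow $\varphi$ on a metric space $\X$ and a compact set $\A \subset \X$ with $\varphi^{t}(\A)=\A$ for all $t \geq 0$. Assume that
\begin{enumerate}
\item[1)] $\check{H}^{1}(\A;\mathbb{Z})=0$, which holds whenever $\A$ attracts some $\B \supset \A$ with $\check{H}^{1}(\B;\mathbb{Z})=0$;
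\item[2)] $\dimT \A \leq 1$.
\end{enumerate}
Then the only chain recurrent points of $(\A,\varphi)$ are equilibria. Moreover:
\begin{enumerate}
\item[(a)] if $\gamma$ is a nonstationary complete trajectory in $\A$, then $\alpha(\gamma)$ and $\omega(\gamma)$ are connected, consist of equilibria, and do not meet;
\item[(b)] if $\gamma_{1},\ldots,\gamma_{n}$ are nonstationary complete trajectories in $\A$ and $\omega(\gamma_{j})$ meets $\alpha(\gamma_{j+1})$ for $1 \leq j<n$, then $\omega(\gamma_{n})$ does not meet $\alpha(\gamma_{1})$.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the original one \cite[Section 4]{Anikushin2026}. It passes to the natural extension, which requires theorems on the behaviour of dimension, cohomology and chain recurrence under inverse limits. For the resulting flow, the Whitney--Bebutov theorem and Hurewicz's theorem on the dimension of products give flow-boxes over zero-dimensional sections, as in the theory of one-dimensional flows without equilibria (see \cite{KeynesSears1979, AartsMartens1988} and \cite[Proposition 2.1]{BoyleCarlsenEilers2017}). Each box yields a monotone function. Countably many of these are summed into a Lyapunov function whose values at equilibria form a null set, and chains are then estimated against this function.

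We work with the semiflow itself and need none of these steps. For a nonequilibrium point $x$, we take a function $h$ that vanishes at $x$ and increases along trajectories near $x$. Formula \eqref{EQ: W} then supplies a function $w$ such that $w+ih$ has no zeros, is positive at $x$, and takes positive real values only near $x$. Its argument $g$, normalized by $g(x)=0$, can pass through zero only upwards along trajectories, and the theorem follows. The dimension is used once, to extend a mapping into the circle.

Several ideas are borrowed. The function $h$ is the integral from the construction of local sections by Whitney \cite{Whitney1933} and Bebutov. The link between sections and circle-valued mappings is classical, see Schwartzman \cite{Schwartzman1957}, and excluding chain recurrence by trapping regions is due to Conley \cite{Conley1978}. From \cite[Lemmas 3.1 and 4.7]{Anikushin2026} we keep two ideas, without using the lemmas: that the dimension bound passes the vanishing of $\check{H}^{1}$ to closed subsets, and that recurrence is obstructed by lifting a circle-valued mapping attached to a section. What appears to be new is formula \eqref{EQ: W} and the use of $w+ih$ in place of a flow-box.

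Section \ref{SEC: Preliminaries} fixes terminology and states the two facts that we quote. Section \ref{SEC: Proof} contains the proof. As a by-product, the hypotheses can be weakened, see Remark \ref{REM: Weaker}.

\section{Preliminaries}
\label{SEC: Preliminaries}

We write $d$ for the metric, $\dimT$ for the covering dimension, $\check{H}^{1}$ for the first \v{C}ech cohomology, and $\Sone$ for the unit circle in $\mathbb{C}$. Semiflows are jointly continuous in time and space. A set $\A$ \textit{attracts} $\B$ if each neighbourhood of $\A$ contains $\varphi^{t}(\B)$ for all large $t$. An \textit{equilibrium} is a point fixed by every $\varphi^{t}$.

Points $x_{0},\ldots,x_{n} \in \A$, where $n \geq 1$, form an $(\varepsilon,T)$-\textit{chain} if there are times $s_{j} \geq T$ with $d(\varphi^{s_{j}}(x_{j-1}),x_{j})<\varepsilon$ for $1 \leq j \leq n$. We call $x$ \textit{chain recurrent} if such a chain with $x_{0}=x_{n}=x$ exists for all $\varepsilon,T>0$.

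A \textit{complete trajectory} in $\A$ is a curve $\gamma \colon \mathbb{R} \to \A$ with $\gamma(s+t)=\varphi^{t}(\gamma(s))$ for $s \in \mathbb{R}$ and $t \geq 0$. If it is \textit{nonstationary}, i.e., nonconstant, it passes through a nonequilibrium point. Its limit sets
\[
\alpha(\gamma)=\bigcap_{s \in \mathbb{R}}\overline{\gamma((-\infty,s])}, \qquad \omega(\gamma)=\bigcap_{s \in \mathbb{R}}\overline{\gamma([s,\infty))}
\]
are nonempty and connected when $\A$ is compact, being nested intersections of continua.

The hypotheses of Theorem \ref{TH: Main} enter through their classical descriptions by circle-valued mappings. The first is Alexandroff's characterization of dimension, see \cite[Theorem VI.4]{HurewiczWallman1941}.
\begin{description}
\item[(CM1)] If $\mathcal{K}$ is a compact metric space with $\dimT\mathcal{K} \leq 1$, then every continuous mapping from a closed subset of $\mathcal{K}$ to $\Sone$ extends continuously to $\mathcal{K}$.
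\end{description}
The second is due to Bruschlinsky \cite{Bruschlinsky1934} and, for noncompact spaces, to Dowker \cite{Dowker1947}.
\begin{description}
\item[(CM2)] A metric space $\mathcal{Y}$ has $\check{H}^{1}(\mathcal{Y};\mathbb{Z})=0$ if and only if every continuous mapping $\mathcal{Y} \to \Sone$ is null-homotopic or, equivalently, equals $e^{2\pi i v}$ for a continuous $v \colon \mathcal{Y} \to \mathbb{R}$.
\end{description}

\section{Trapping regions in one-dimensional attractors}
\label{SEC: Proof}

Throughout this section, $(\A,\varphi)$ satisfies items 1) and 2) of Theorem \ref{TH: Main}.

\subsection{From a nonequilibrium point to a trapping region}

Fix a point $x \in \A$ that is not an equilibrium. We start with Whitney's integral.

\begin{lemma}
\label{LEM: H}
There are a continuous function $h \colon \A \to \mathbb{R}$ with $h(x)=0$ and numbers $r,\delta>0$ such that, for $\Sigma:=h^{-1}(0)$ and $\U:=\{p \in \A : d(p,x)<r\}$, the following holds:
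\begin{enumerate}
\item[1)] $\frac{d}{dt}h(\varphi^{t}(p))>0$ whenever $p \in \A$, $t \geq 0$ and $\varphi^{t}(p) \in \U$;
\item[2)] $\varphi^{t}(\Sigma) \cap \Sigma \cap \U=\emptyset$ for $0<t \leq \delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\tau>0$ with $\varphi^{\tau}(x) \neq x$ and put $h(p):=\int_{0}^{\tau}d(\varphi^{s}(p),x)\,ds-c$, where the constant $c$ makes $h(x)=0$. Then
\[
\frac{d}{dt}h(\varphi^{t}(p))=d(\varphi^{\tau}(q),x)-d(q,x), \qquad \text{where } q=\varphi^{t}(p).
\]
The right-hand side is positive at $q=x$, hence for $d(q,x)<2r$ with some $r>0$. This gives item 1). By compactness, there is $\delta>0$ such that $d(\varphi^{t}(p),p)<r$ for all $p \in \A$ and $t \in [0,\delta]$. A trajectory segment of duration $t \in (0,\delta]$ that ends in $\U$ thus stays at distance less than $2r$ from $x$. So $h$ strictly increases along it and cannot vanish at both ends, which is item 2).
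\end{proof}

The next lemma is the main step.

\begin{lemma}
\label{LEM: W}
There is a continuous function $w \colon \A \to \mathbb{R}$ such that $w \neq 0$ on $\Sigma$, $w(x)>0$, and $w<0$ on $\Sigma \setminus \U$.
\end{lemma}
\begin{proof}
Put $\rho(p):=\min\{1,d(p,x)/r\}$ and consider the compact sets
\[
\E:=\{x\} \cup (\Sigma \setminus \U), \qquad \LL:=\varphi^{\delta}(\Sigma) \cup \bigcup_{0 \leq t \leq \delta}\varphi^{t}(\E).
\]
Item 2) of Lemma \ref{LEM: H} gives $\Sigma \cap \LL=\E$, and on $\E$ the function $\rho$ takes only the values $0$ and $1$. Hence the rules
\[
u:=e^{2\pi i\rho} \ \text{ on } \Sigma, \qquad u:=1 \ \text{ on } \LL
\]
define a continuous mapping $u \colon \Sigma \cup \LL \to \Sone$. Extend it to $\A$ by (CM1), write the extension as $e^{2\pi iv}$ by (CM2), and set
\begin{equation}
\label{EQ: W}
w:=\tfrac{1}{2}-\rho+v-v \circ \varphi^{\delta}.
\end{equation}

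By construction, $v-\rho$ is integer-valued on $\Sigma$, and $v$ is integer-valued on $\LL \supset \varphi^{\delta}(\Sigma)$. So $w(\Sigma) \subset \frac{1}{2}+\mathbb{Z}$, and $w \neq 0$ on $\Sigma$. For $p \in \E$, the continuous function $t \mapsto v(\varphi^{t}(p))$ is integer-valued on $[0,\delta]$, hence constant there. Therefore $w=\frac{1}{2}-\rho$ on $\E$, that is, $w(x)=\frac{1}{2}$ and $w=-\frac{1}{2}$ on $\Sigma \setminus \U$.
\end{proof}

The trapping region is the set where the argument of $w+ih$ is nonnegative.

\begin{lemma}
\label{LEM: G}
There are a continuous function $g \colon \A \to \mathbb{R}$ with $g(x)=0$ and a number $m>0$ such that
\begin{equation}
\label{EQ: Trap}
g(p) \geq 0 \quad \Longrightarrow \quad g(\varphi^{t}(p)) \geq m \ \text{ for all } t \geq 1.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{LEM: W}, the function $F:=w+ih$ has no zeros, $F(x)>0$, and $F$ takes positive real values only in $\Sigma \cap \U$. By (CM2), $F=|F|e^{2\pi ig}$ for a continuous real $g$. Subtracting an integer, we arrange that $g(x)=0$.

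Suppose that $g(\varphi^{s}(p))=0$ for some $p \in \A$ and $s \geq 0$. Then $F(\varphi^{s}(p))>0$, so $\varphi^{s}(p) \in \Sigma \cap \U$. Where $|g|<\frac{1}{2}$, the sign of $g$ is that of $h=|F|\sin 2\pi g$. Item 1) of Lemma \ref{LEM: H} thus shows that
\begin{equation}
\label{EQ: Sign}
g(\varphi^{t}(p)) \text{ has the sign of } t-s \text{ for all } t \geq 0 \text{ close to } s.
\end{equation}

Now let $g(p) \geq 0$. By continuity or by \eqref{EQ: Sign}, $g(\varphi^{t}(p))>0$ for small $t>0$. This persists for all $t>0$, since a first positive zero would violate \eqref{EQ: Sign}. In particular, $g \circ \varphi^{1}$ has a positive minimum $m$ on the compact set $\{g \geq 0\}$. As $\varphi^{t-1}$ maps this set into itself for $t \geq 1$, we obtain \eqref{EQ: Trap}.
\end{proof}

\subsection{Chains, limit sets and cycles}

\begin{proof}[Proof of Theorem \ref{TH: Main}]
Let $x \in \A$ be a nonequilibrium point, and take $g$ and $m$ from Lemma \ref{LEM: G}. Choose $\varepsilon>0$ so that $d(p,q)<\varepsilon$ implies $|g(p)-g(q)|<m$. Along an $(\varepsilon,1)$-chain, $g(x_{j-1}) \geq 0$ implies $g(x_{j})>0$, by \eqref{EQ: Trap}. Since $g(x)=0$, such a chain starting at $x$ never returns to $x$. Thus $x$ is not chain recurrent, which is the main assertion.

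For item (b), suppose that $\omega(\gamma_{n})$ meets $\alpha(\gamma_{1})$, and put $\gamma_{n+1}:=\gamma_{1}$. Apply Lemma \ref{LEM: G} to a nonequilibrium point $x$ on $\gamma_{1}$. Then $g \geq m$ on $\omega(\gamma_{1})$. If $g \geq m$ on $\omega(\gamma_{j})$, then $g$ is positive at a point of $\alpha(\gamma_{j+1})$, hence at $\gamma_{j+1}(s)$ for arbitrarily large negative $s$. By \eqref{EQ: Trap}, $g \geq m$ on the whole of $\gamma_{j+1}$ and on $\omega(\gamma_{j+1})$. After $n$ steps we reach $g(x) \geq m$, a contradiction.

For item (a), connectedness was noted in Section \ref{SEC: Preliminaries}, and disjointness is item (b) with $n=1$. Let $y \in \alpha(\gamma) \cup \omega(\gamma)$ and $\varepsilon,T>0$. There are times $s$ and $s' \geq s+2T$ with $\gamma(s)$ and $\gamma(s')$ so close to $y$ that $d(\varphi^{T}(y),\gamma(s+T))<\varepsilon$ and $d(\gamma(s'),y)<\varepsilon$. Then $y,\gamma(s+T),y$ is an $(\varepsilon,T)$-chain. So $y$ is chain recurrent and hence an equilibrium.

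It remains to justify the sufficient condition in item 1), which we do as in \cite[Theorem 3.1]{Anikushin2026}. Assume only that $\A$ is compact, invariant, and attracts $\B \supset \A$ with $\check{H}^{1}(\B;\mathbb{Z})=0$. A continuous $f \colon \A \to \Sone$ extends to a neighbourhood of $\A$ in $\X$, by Tietze's theorem followed by normalization. For large $t$, the mapping $f \circ \varphi^{t}$ is then defined on $\B$ and is null-homotopic by (CM2). Its restriction to $\A$ is homotopic to $f$ through $f \circ \varphi^{s}$, $0 \leq s \leq t$. Hence $f$ is null-homotopic, and (CM2) gives $\check{H}^{1}(\A;\mathbb{Z})=0$.
\end{proof}

\begin{remark}
\label{REM: Weaker}
The proof uses only the inclusions $\varphi^{t}(\A) \subset \A$. It also suffices that the set of nonequilibrium points of $\A$ have dimension at most one. Indeed, by the choice of $r$, the closure $\overline{\U}$ contains no equilibria. In Lemma \ref{LEM: W} we have $u=1$ on $(\Sigma \cup \LL) \setminus \U$, so we may put $u:=1$ on all of $\A \setminus \U$ and apply (CM1) to $\overline{\U}$ alone. Thus the set of equilibria may have any dimension.
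\end{remark}

\end{document}
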